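# Simply connected rotating vortex patches have no cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhou proved that a uniformly rotating vortex patch bounded by a Lipschitz curve has finitely many singular points, all of them right-angle corners. We prove this for an arbitrary Jordan curve. In particular, cusps do not occur. More generally, we describe the boundary of every simply connected rotating patch, with no regularity assumption. We also prove a sharp logarithmic expansion at each corner. The local equation does have solutions with cusps, so the proof necessarily contains a global argument.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. For a nonempty bounded open set $D$ and $\Omega\in\mathbb R$, put
$$\psi(x)=\frac\Omega2|x|^2-\frac1{2\pi}\int_D\log|x-y|\,dy,\qquad S=\{x\in\partial D:\nabla\psi(x)=0\}.$$
Thus $\Delta\psi=2\Omega-1_D$. We call $D$ a *V-state* with angular velocity $\Omega$ if $1_{e^{i\Omega t}D}$ is a Yudovich solution of the Euler equation.

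We normalise V-states so that $|B\setminus D|>0$ for every disk $B$ centred on $\partial D$. This only fills in null sets such as slits, and it is automatic for Jordan domains. Then $\psi$ is constant on each component of $\partial D$ (Lemma 4).

We assume throughout that $0<\Omega<\frac12$. For other $\Omega$, a V-state bounded by a Jordan curve is a disk [GPSY, FWZ].

### Previous results

Overman's formal local analysis [O] leaves two possibilities at a singular point: a right angle or a cusp (see also [HMW]).

The best general theorem is due to Wang, Zhang and Zhou [WZZ]. If $\partial D$ is a Lipschitz curve, then $S$ is finite, $\partial D\setminus S$ is analytic, and at each point of $S$ two $C^1$ arcs meet at a right angle. Without the Lipschitz hypothesis they list the possible blow-ups. Their list includes degenerate ones, and it gives no description of the boundary.

Huang, Tong and Zheng [HTZ] constructed $m$-fold V-states with right-angle corners for all $m\ge12$. For these they bounded the deviation from a right angle at distance $r$ by $O(1/|\log r|)$. Cao, Wang and Wang [CWW] proved that energy-maximizing steady patches in a bounded domain have analytic boundary; their proof uses maximality.

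### New results

**Theorem 1.** *Let $D$ be a nonempty bounded open set such that $\psi$ is constant on $\partial D$; for example, let $D$ be any simply connected V-state. Then $S$ is finite, and $\partial D\setminus S$ consists of finitely many analytic curves of finite length.*

*Near each $x_0\in S$, in suitably rotated polar coordinates centred at $x_0$, the set $D$ is a union of $k$ curvilinear sectors $\theta_j^-(r)<\theta<\theta_j^+(r)$, $1\le j\le k$. Their $2k$ sides are $C^1$ up to $x_0$ and have distinct tangent rays. One of the following holds.*

**(a) Right angles.** *Here $k\in\{1,2\}$ and*
$$\theta_j^\pm(r)=(j-1)\pi\pm\Big(\frac\pi4+\frac{\mu_k}{|\log r|}\Big)+O\Big(\frac1{|\log r|^{2}}\Big),\qquad \mu_1=\pi\big(\Omega-\tfrac38\big),\quad \mu_2=\tfrac\pi2\big(\Omega-\tfrac14\big).$$
*Moreover, $\psi-\psi(x_0)=\frac k{4\pi}r^2|\log r|\cos2\theta+O(r^2)$.*

**(b) A fan.** *Here $k\ge2$, and the $\theta_j^\pm(r)$ converge at a power rate as $r\to0$. There are acute angles $\alpha,\beta$ with*
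$$(1-2\Omega)\tan\alpha=2\Omega\tan\beta,\qquad k(\alpha+\beta)\in\{\pi,2\pi\}.$$
*Each sector has opening $\alpha$. Each gap has opening $\beta$, except for one gap of opening $\pi+\beta$ when $k(\alpha+\beta)=\pi$.*

**Corollary 2.** *Let $D$ be a V-state bounded by an arbitrary Jordan curve. Then $\partial D$ is analytic except at finitely many right-angle corners, where (a) holds with $k=1$. In particular, $D$ is automatically Lipschitz. If $\Omega\ne\frac38$, the sides of a corner are not $C^{1,\gamma}$ up to the corner for any $\gamma>0$.*

Corner expansions were studied formally in [O]. Here the expansion is proved, without any symmetry or regularity assumption.

The proof has a local part and a global part. Put $b=2\Omega$ and $a=1-b$. A *solution* in a disk $B$, or in $B=\mathbb R^2$, is a pair consisting of $u\in C^1(B)$ and an open set $D\subset B$ such that
$$\Delta u=f:=b-1_D\ \text{ in }B,\qquad u>0\ \text{ in }D,\qquad u=0\ \text{ on }B\cap\partial D.$$
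Let $W$ be the Weiss energy defined in Section 2.

**Theorem 3.** *Let $(u,D)$ be a solution near $0\in\partial D$ with $\nabla u(0)=0$. Then one of the following holds.*

- *The origin is an isolated point of $\partial D\cap\{\nabla u=0\}$, and the description (a) or (b) of Theorem 1 holds there.*
- *The origin is a **thin point**: $|D\cap B_r|=o(r^2)$ and $W(0+)=\pi b^2/8$.*

*There are local solutions with a cusp, so thin points do occur.*

The main difficulty in Theorem 3 is to exclude blow-ups that vanish on an open set, where the two phases would mix ever more finely. The global part is the observation that for a bounded patch $W(\infty)$ also equals $\pi b^2/8$. This rules out thin points.

Section 6 gives applications to limits of V-states and to patches with holes. We do not decide whether self-touching points ($k\ge2$) occur for V-states, or whether cusps can occur when $\psi$ takes several values on $\partial D$.

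**Sources of the methods.** The Weiss formula for this equation and the list of homogeneous solutions are essentially in [WZZ], following [MW]; we rederive them. Tracking the quadratic harmonic part across scales is the idea of [ASW]. Lemma 8 is a quantitative form of the nondegeneracy theorem of Soave and Terracini [ST]. Inequality (11) is modelled on Monneau's formula [M]. Comparing Weiss energies at zero and infinity is a familiar device in the obstacle problem [PSU].

## 2. Preliminaries

**Lemma 4.** *If $D$ is a V-state, then $\psi$ is constant on each component $K$ of $\partial D$.*

*Proof.* The flow of the log-Lipschitz field $\nabla^\perp\psi$ consists of area-preserving homeomorphisms, and it preserves $D$ up to null sets. By the normalisation, $\partial D$ is the set of points all of whose neighbourhoods meet both $D$ and its complement in positive measure. Hence $\partial D$ is invariant.

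Suppose that $\psi(K)$ is a nondegenerate interval. The critical values of a planar $W^{2,s}_{\rm loc}$ function with $s>2$ form a null set [DP]. So $K$ meets a regular level set, which is compact because $\psi\to\infty$ at infinity. Thus $K$ contains a periodic orbit $\gamma$, and a neighbourhood of $\gamma$ is foliated by periodic orbits.

Since $K\neq\gamma$ is connected, it meets, and hence contains, all nearby orbits on one side of $\gamma$. This is impossible, since the boundary of an open set has no interior. ∎

Let $(u,D)$ be a solution. Then $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and $D$ is a union of components of $\{u>0\}$. Since $\Delta u=0$ a.e. on $\{u=0\}$ and $f\ne0$,
$$|\{u=0\}|=0.\tag{1}$$

Near a point of $\partial D$ where $\nabla u\neq0$, the boundary is a $C^{1,\gamma}$ curve, and $u$ is $C^2$ up to it from each side by potential theory. The curve is then analytic by the hodograph theorem of [KNS], as in [HMW, WZZ].

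The function $F=-fu=u1_D-bu$ is locally Lipschitz, with $\nabla F=-f\nabla u$. Therefore
$$T=\nabla u\otimes\nabla u+\big(F-\tfrac12|\nabla u|^2\big)I$$
is divergence free. Also $\frac12\Delta u^2=|\nabla u|^2-F$. For smooth compactly supported functions $\zeta$ and fields $X=X_1+iX_2$, these two facts read
$$\int F\operatorname{div}X+4\operatorname{Re}(u_z^2X_{\bar z})=0,\tag{2}$$
$$\int(|\nabla u|^2-F)\zeta=\frac12\int u^2\Delta\zeta.\tag{3}$$

Write $u_r(x)=u(rx)/r^2$, which is again a solution, and define
$$H(r)=\int_{\partial B_1}u_r^2,\qquad M(r)=\int_{B_r}F,\qquad W(r)=r^{-4}\int_{B_r}(|\nabla u|^2-2F)-2H(r).$$
Let $\partial_\nu$ be the radial derivative. The divergence theorem, applied to $u\nabla u$, $Tx$ and $Tx^\perp$, gives
$$\int_{B_r}(|\nabla u|^2-F)=\int_{\partial B_r}u\,\partial_\nu u,$$
$$\int_{\partial B_r}(|\nabla u|^2-2F)=2\int_{\partial B_r}(\partial_\nu u)^2-\frac4rM(r),\qquad \int_{\partial B_r}\partial_\nu u\,\partial_\theta u=0.$$
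The first two identities yield
$$W'(r)=\frac2r\int_{\partial B_1}(\partial_\nu u_r-2u_r)^2,\qquad \frac r2H'(r)=W(r)+r^{-4}M(r).\tag{4}$$

Put $t=\log(1/r)$ and $v(t,\theta)=u_r(e^{i\theta})$. The equation and the third identity become
$$v_{tt}-4v_t+v_{\theta\theta}+4v=f,\qquad \int_0^{2\pi}v_tv_\theta\,d\theta=0.\tag{5}$$

## 3. Right angles

In Sections 3–5, except in Lemma 8, $(u,D)$ is as in Theorem 3. After rescaling, it is a solution in $B_2$.

The function
$$u(z)-\frac1{2\pi}\int_{B_1}\Big(\log\Big|1-\frac z\xi\Big|+\operatorname{Re}\frac z\xi\Big)f(\xi)\,dA(\xi)$$
is harmonic in $B_1$, and it vanishes at $0$ together with its gradient. So it equals $\operatorname{Re}(c_0z^2)+O(|z|^3)$. Define
$$c(t)=c_0+\frac1{4\pi}\int_{D\cap\{e^{-t}<|\xi|<1\}}\frac{dA}{\xi^2},$$
$$K(z,\xi)=\frac1{2\pi}\Big(\log\Big|1-\frac z\xi\Big|+\operatorname{Re}\frac z\xi+1_{\{|\xi|>1\}}\operatorname{Re}\frac{z^2}{2\xi^2}\Big).$$
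Rescaling gives, for $r=e^{-t}\le\frac12$,
$$u_r(z)=\operatorname{Re}\big(c(t)z^2\big)+R_r(z),\qquad R_r(z)=\int_{B_{1/r}}K(z,\xi)f(r\xi)\,dA(\xi)+O(r),\tag{6}$$
where the error is measured in $C^1(\overline B_1)$.

For $|z|\le1$, the quantity $|K|+|\nabla_zK|$ is at most $C|\xi|^{-3}$ when $|\xi|\ge2$, and at most $C(|\xi|^{-1}+|\xi-z|^{-1})$ otherwise. Hence $R_r$ is bounded in $C^1(\overline B_1)$. In particular, $v_t=2R_r-\partial_\nu R_r$ is bounded.

**Proposition 5.** *If $c$ is unbounded, then (a) holds, and $\nabla u\ne0$ on $\partial D\setminus\{0\}$ near $0$.*

*Proof.* Write $c=\rho e^{-2i\phi}$, so that $v=\rho\cos2(\theta-\phi)+R_r(e^{i\theta})$. Whenever $\rho$ exceeds a large constant $\rho_0$, the function $v(t,\cdot)$ has exactly four zeros. They lie within $O(1/\rho)$ of the zeros of $\cos2(\theta-\phi)$, and $|v_\theta|\ge\rho$ at each of them.

The slice $D_t=\{\theta:e^{-t+i\theta}\in D\}$ then consists of $k\in\{0,1,2\}$ of the two arcs where $v>0$. Differentiating $c$ gives
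$$\dot\rho-2i\rho\dot\phi=\frac1{4\pi}\int_{D_t}e^{-2i(\theta-\phi)}\,d\theta=\frac k{4\pi}\big(1+O(1/\rho)\big).\tag{7}$$
For $\rho_0$ large, this shows that $\rho$ is nondecreasing while $\rho>\rho_0$. Since $c$ is unbounded, $\rho>\rho_0$ for all large $t$. The zeros then form four disjoint $C^1$ curves, and $k$ is constant. Since $0\in\partial D$, we have $k\ge1$.

By (7), $\rho\sim kt/4\pi$ and $\dot\phi=O(t^{-2})$. After a rotation, $\phi=O(1/t)$ and $0\in D_t$. Each zero $\theta(t)$ converges at rate $O(1/t)$, and $\dot\theta=-v_t/v_\theta\to0$. So the nodal curves are $C^1$ up to the origin.

It remains to refine the estimates. Let $Q$ be the limiting union of $k$ quadrants, let $f_\infty=b-1_Q$, and put
$$h(\theta)=\int_{\mathbb C}K(e^{i\theta},\xi)f_\infty(\xi)\,dA(\xi).$$
The function $h$ is $C^1$ and even, and it is $\pi$-periodic if $k=2$.

For $|\xi|\le r^{-1/2}$, the functions $f(r\xi)$ and $f_\infty(\xi)$ agree outside sectors of angle $O(1/t)$. The integrals $\int_0^\infty|K(e^{i\theta},se^{i\vartheta})|\,s\,ds$ are uniformly bounded, since the singularity of $K$ at $\xi=z$ is logarithmic. The region $|\xi|>r^{-1/2}$ contributes $O(r^{1/2})$. Hence $R_r(e^{i\theta})=h(\theta)+O(1/t)$.

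Write the endpoints of an arc of $D_t$ as $\phi\pm(\frac\pi4+\varepsilon_\pm)$ modulo $\pi$. The equation $v=0$ gives
$$\rho\sin2\varepsilon_\pm=h(\pi/4)+O(1/t).\tag{8}$$
Thus $\varepsilon_+-\varepsilon_-=O(t^{-2})$, and each arc contributes $1+O(t^{-2})$ to the integral in (7). Consequently
$$\dot\rho=\frac k{4\pi}+O(t^{-2}),\qquad \rho=\frac{kt}{4\pi}+O(1),\qquad \phi=O(t^{-2}).$$

As $\tau\to\infty$, the function $v(\tau+t,\theta)-\rho(\tau)\cos2\theta$ therefore tends locally uniformly to $\frac{kt}{4\pi}\cos2\theta+h(\theta)$. By (5),
$$h''+4h=f_\infty+\frac k\pi\cos2\theta.$$
Multiply by $\cos2\theta$ and integrate over $(-\frac\pi4,\frac\pi4)$, where $f_\infty=-a$. This gives $4h(\pi/4)=\frac k4-a$. By (8),
$$\varepsilon_\pm=\frac{\pi(k-4a)}{8kt}+O(t^{-2})=\frac{\mu_k}t+O(t^{-2}).$$
The expansion of $u$ follows from (6). ∎

## 4. Homogeneous blow-ups and fans

Assume from now on that $c$ is bounded. Then $|u|\le C|x|^2$, so the family $u_r$ is precompact in $C^1_{\rm loc}(\mathbb R^2)$ as $r\to0$. We call its limits *blow-ups*.

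By (4), $W(0+)$ is finite and each blow-up has the form $q=r^2g(\theta)$. Passing to the limit in $W$ and integrating by parts gives
$$W(0+)=\int_{B_1}q\,\Delta q.\tag{9}$$
On each component of $\{q\ne0\}$, the function $\Delta q$ is a constant. This constant is $b$ if $q<0$, and it is $-a$ or $b$ if $q>0$.

**Lemma 6.** *Every blow-up is one of the following:*

1. *zero, and then $W(0+)=0$;*
2. *a half-plane solution $\frac b2((x\cdot e)^+)^2$ with $|e|=1$, and then $W(0+)=\pi b^2/16$;*
3. *a quadratic polynomial with $\Delta q=b$, and then $W(0+)=\pi b^2/8$;*
4. *a fan: $g$ has at least six zeros, all simple, and $\{\Delta q=-a\}$ consists of sectors with the angles given in (b).*

*All blow-ups are of the same type. In case 4 they are rotations of one another.*

*Proof.* If $g$ has no zero, then $\Delta q$ is constant, so $q$ is a polynomial. The mean of $g$ is $\Delta q/4$, and this excludes $\Delta q=-a$.

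Otherwise, let $g\not\equiv0$. Consider a nodal interval that starts at $\theta_0$ with slope $p_0$, and on which $\Delta q=f_0$. On it,
$$g(\theta_0+s)=\sin s\,\big(\tfrac{f_0}2\sin s+p_0\cos s\big),$$
and $|g'|$ has the same value at both ends. If all these slopes vanish, each interval has length $\pi$ and $f_0=b$. This gives case 2 or case 3.

If one slope is nonzero, then since $g\in C^1$, all zeros are simple and have the same $|g'|=p>0$. Put $\alpha=\arctan(2p/a)$ and $\beta=\arctan(2p/b)$. There are then

- $k$ positive intervals with $f_0=-a$, of length $\alpha$;
- $l$ positive intervals with $f_0=b$, of length $\pi-\beta$;
- $k+l$ negative intervals, of length $\beta$.

Hence $k(\alpha+\beta)+l\pi=2\pi$. If $k=0$, we are in case 3. Otherwise either $l=0$ and $k\ge3$, or $l=1$ and $k\ge2$. This is case 4. Since $\alpha+\beta$ increases with $p$, the pair $(k,l)$ determines the fan up to rotation.

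The energies follow from (9), and they distinguish the first three types. The set of blow-ups is connected in $C^1(\overline B_1)$, being the limit set of a precompact continuous curve. A blow-up close to a fan has the same number of simple zeros. It therefore lies in one of at most two rotation classes, which are compact and disjoint. So the rotation class of a fan is open and closed in the set of blow-ups. ∎

**Proposition 7.** *If a blow-up is a fan, then (b) holds, and $\nabla u\ne0$ on $\partial D\setminus\{0\}$ near $0$.*

*Proof.* By Lemma 6, $m(t):=\max_\theta|v_t|\to0$. For $t\ge t_0$, the zeros of $v(t,\cdot)$ are simple and form $2(k+l)$ curves, along which $|v_\theta|\to p$. Comparing Laplacians with those of the fan shows that exactly $2k$ of these curves, say $\theta_i(t)$, bound $D$. Since $\dot\theta_i=-v_t/v_\theta$, it suffices to prove that $m$ decays exponentially.

*The linearised operator.* Let $\vartheta_i$ be the corresponding $2k$ zeros of $g$, and put
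$$L=\partial_\theta^2+4+p^{-1}\sum_i\delta_{\vartheta_i}.$$
Defined through its quadratic form on $H^1(\mathbb S^1)$, the operator $L$ is self-adjoint with eigenvalues $\lambda_n\to-\infty$. Differentiating $g''+4g=\Delta q$ gives $Lg'=0$. We claim that $\ker L=\mathbb Rg'$.

Let $LY=0$. The Wronskian $\omega=Y'g'-Yg''$ is constant, because $Y$ and $g'$ satisfy the same equation and jump conditions. On a nodal interval $|s|<\ell/2$, write
$$g=\tfrac{f_0}4+A\cos2s,\qquad Y=A_1\cos2s+A_2\sin2s.$$
Then $\omega=4AA_1$ and $2|A|\sin\ell=p$. The values of $Y/g'$ at the two endpoints differ by
$$-\frac{A_1}A\cot\ell=-\frac{\omega\sin2\ell}{2p^2}.$$
Summing around the circle gives $\omega k(\sin2\alpha+\sin2\beta)=0$, so $\omega=0$. Thus $Y$ is a multiple of $g'$ on each interval, and by continuity the multiple is always the same. This proves the claim.

*Decay.* Fix $\varepsilon>0$ smaller than the absolute value of every nonzero real part of the numbers $2\pm\sqrt{4-\lambda_n}$. Suppose that $e^{\varepsilon s_j}m(s_j)\to\infty$ for some $s_j\to\infty$. Let $t_j$ maximise $m(t)e^{-\varepsilon|t-s_j|}$ over $t\ge t_0$. Then $t_j\to\infty$, and $y_j=v_t(t_j+\cdot\,,\cdot)/m(t_j)$ satisfies
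$$|y_j|\le e^{\varepsilon|t|},\qquad \max|y_j(0,\cdot)|=1.$$

Differentiating (5) shows that $y=v_t$ solves, in distributions,
$$y_{tt}-4y_t+y_{\theta\theta}+4y=-\sum_i\frac{y}{|v_\theta|}\,\delta(\theta-\theta_i(t)).$$
For $y_j$, the right side is locally the $\theta$-derivative of a uniformly bounded function. So $y_j$ is bounded in $W^{1,s}_{\rm loc}$ for all $s<\infty$.

Pass to a subsequence and rotate so that $v(t_j+\cdot\,,\cdot)\to g$ in $C^1_{\rm loc}$ and $y_j\to Y\not\equiv0$ locally uniformly. Then
$$Y_{tt}-4Y_t+LY=0,\qquad |Y|\le e^{\varepsilon|t|}.$$
The eigenfunction coefficients of $Y$ solve $Y_n''-4Y_n'+\lambda_nY_n=0$. By the choice of $\varepsilon$, they vanish if $\lambda_n\ne0$ and are constant if $\lambda_n=0$. So $Y$ is a constant multiple of $g'$. The second identity in (5) gives $\int Yg'\,d\theta=0$, and hence $Y=0$. This contradiction proves $m(t)\le Ce^{-\varepsilon t}$. ∎

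## 5. Blow-ups do not vanish on an open set

Put $\kappa=\min(a,b)$.

**Lemma 8.** *There are $\varepsilon_0,C>0$, depending only on $\Omega$, such that every solution in $B_2$ with $|u|\le\varepsilon_0$ satisfies*
$$\kappa|u|\le F\le|u|\ \text{ in }B_1,\qquad W(\tfrac12)<0,\qquad \int_{B_{1/2}}|u|\le C\int_{B_{1/4}}|u|.$$

*Proof.* We begin with Caffarelli's nondegeneracy argument. The set $G=\{u>0\}\setminus D$ is open, $\Delta u=b$ in $G$, and $u=0$ on $B_2\cap\partial G$. Suppose $y\in G\cap B_1$. The function $u-\frac b4|x-y|^2$ is harmonic in $G\cap B_{1/2}(y)$ and positive at $y$. By the maximum principle, $\sup u\ge b/16$. So $G\cap B_1$ is empty if $\varepsilon_0<b/16$, and this gives the first assertion. By (1), $M>0$ on $(0,1]$.

We claim that, for $\varepsilon_0$ small,
$$W(\tfrac12)\le-\tfrac12M(\tfrac12).\tag{10}$$
If not, (4) and the monotonicity of $W$ and $M$ give $H'\ge M$ on $[\frac12,1]$.

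By interior estimates, $|\nabla u|\le C$ in $B_1$. Hence $\max_{\partial B_r}|u|\le CH(r)^{1/3}$ for $r\in[\frac12,1]$. It follows that $H\le CH^{1/3}M'$, that is, $M'\ge C^{-1}H^{2/3}$. By Young's inequality,
$$(HM)'\ge M^2+C^{-1}H^{5/3}\ge C^{-1}(HM)^{10/11}.$$
Since $HM>0$ on $(\frac12,1]$, integration gives $H(1)M(1)\ge C^{-1}$. But $H(1)M(1)\le C\varepsilon_0^3$. This proves (10).

For $r\le\frac12$, (4) and (10) give
$$\tfrac12M(\tfrac12)\le r^{-4}M(r)-\tfrac r2H'(r).$$
Integrate against a fixed nonnegative bump function supported in $(\frac18,\frac14)$, and integrate the last term by parts. We obtain
$$M(\tfrac12)\le CM(\tfrac14)+C\int_{B_{1/4}}u^2\le CM(\tfrac14).\qquad∎$$

Lemma 8 excludes the zero blow-up. Indeed, if $u_r\to0$, it gives $W(r/2)<0=W(0+)$ for small $r$, contradicting (4).

By rescaling, the lemma also shows the following. If a sequence of solutions tends to zero locally uniformly in an open set, then eventually $F\ge\kappa|u|$ on each compact subset.

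**Proposition 9.** *No blow-up is a half-plane solution.*

*Proof.* Suppose otherwise. Then all blow-ups lie in the family $\mathcal H$ of half-plane solutions. We show that $u$ decays quickly on the side where the blow-up vanishes, and then that the identity (2) forbids such decay. Write $\|\cdot\|$ for the norm of $L^2(\partial B_1)$.

**Step 1: a monotonicity formula.** Let $q\in\mathcal H$ be arbitrary, and put $w=u-q$. Expand $W(1)$, using $\partial_\nu q=2q$ on $\partial B_1$ and $W(0+)=\int_{B_1}q\Delta q$. This gives
$$0\le W(1)-W(0+)=\int_{B_1}|\nabla w|^2-2\int_{\partial B_1}w^2+2\int_{B_1}u\,\Delta w.$$
Since $q\Delta w=-q1_D\le0$, we have $u\Delta w\le w\Delta w$. Integrating by parts,
$$\int_{B_1}|\nabla w|^2\le2\int_{\partial B_1}w(\partial_\nu w-w).$$
Applying this to $u_s$ yields
$$\frac d{ds}\big(s^2\|u_s-q\|^2\big)\ge s^{-3}\int_{B_s}|\nabla(u-q)|^2.\tag{11}$$
In particular, for $0<s\le1$ and $0<r\le1$,
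$$\|u_{sr}-q\|\le s^{-1}\|u_r-q\|,\qquad \int_0^1\sigma^{-3}\int_{B_\sigma}|\nabla(u_r-q)|^2\,d\sigma\le\|u_r-q\|^2.\tag{12}$$

**Step 2: decay.** Let $\delta(r)=\min_{q\in\mathcal H}\|u_r-q\|$. Then $\delta(r)\to0$, and $\delta(r)>0$ by (12) and (1). We claim that there is an absolute constant $C_0$ such that
$$\limsup_{r\to0}\frac{\delta(\lambda r)}{\delta(r)}\le C_0\lambda\qquad(0<\lambda<\tfrac14).\tag{13}$$

Take $r_j\to0$ and put $\delta_j=\delta(r_j)$. Rotate each $u_{r_j}$ so that the minimiser is $q=\frac b2(x_2^+)^2$. Then $u_{r_j}\to q$ in $C^1_{\rm loc}$. By (12), a subsequence of $w_j=(u_{r_j}-q)/\delta_j$ converges weakly in $H^1(B_{3/4})$ to some $w$, whose norm is bounded by an absolute constant. Moreover,
$$\int_0^{3/4}\sigma^{-3}\int_{B_\sigma}|\nabla w|^2\,d\sigma\le1.\tag{14}$$

On a closed disk in $\{x_2>0\}$ we eventually have $u_{r_j}>0$. So $\Delta u_{r_j}$ is a constant in $\{-a,b\}$ there, and it must eventually equal $b$. Thus $w$ is harmonic where $x_2>0$.

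For a test function $\zeta\ge0$ supported in $B_{3/4}\cap\{x_2<0\}$, Lemma 8 and (3) give $\kappa\int|u_{r_j}|\zeta=O(\delta_j^2)$. Thus $w=0$ where $x_2<0$.

Since $w\in H^1$, its trace on $\{x_2=0\}$ is zero. Odd reflection gives
$$w=A_1x_2^++A_2x_1x_2^++O(|x|^3)\quad\text{in }B_{1/4},$$
with an absolute implied constant. By (14), $A_1=0$.

Rotating $q$ through the angle $A_2\delta_j/b$ in the appropriate direction gives $q_j\in\mathcal H$ with $q_j=q+\delta_jA_2x_1x_2^++O(\delta_j^2)$. The traces of $w_j$ converge strongly in $L^2(\partial B_\lambda)$. Hence $\limsup_j\|u_{\lambda r_j}-q_j\|/\delta_j\le C_0\lambda$, which proves (13).

Fix $\lambda$ with $C_0\lambda<\lambda^{9/10}$. Then $\delta(\lambda^n)\le C\lambda^{9n/10}$. By (12), minimisers at the scales $\lambda^n$ and $\lambda^{n+1}$ differ by at most $C\lambda^{9n/10}$. So they converge to some $q_\infty\in\mathcal H$, and (12) gives $\|u_r-q_\infty\|\le Cr^{9/10}$ for all small $r$.

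Rotate so that $q_\infty=0$ on $\{x_1>0\}$. On this half-plane $u=o(|x|^2)$, and (12) gives
$$\int_{B_r\cap\{x_1>0\}}\big(|\nabla u|^2+r^{-2}u^2\big)\le Cr^{29/5}.\tag{15}$$

**Step 3: estimates in a cone.** Let $\Sigma=\{|\theta|\le4\pi/9\}$ and $\Sigma'=\{|\theta|\le2\pi/5\}$. By Lemma 8, $F\ge\kappa|u|$ near $0$ in a slightly larger cone than $\Sigma$. By (3) on dyadic annuli and (15),
$$\int_{\Sigma\cap B_r}|u|\le Cr^{29/5}.$$
Since $29/5>23/4$, the integral
$$J=\int_{\Sigma\cap B_{r_0}}|u|\,|x|^{-23/4}$$
is finite. It is positive by (1).

Fix a small $\sigma>0$. For all small $r$ and all $y\in\Sigma$ with $\frac14\le|y|\le1$, the rescaled Lemma 8 gives
$$\int_{B_{2\sigma}(y)}|u_r|\le C\int_{B_\sigma(y)}|u_r|.$$
Following finitely many chains of such disks, we get
$$\int_{\Sigma\cap\{r/2\le|x|\le r\}}|u|\le C\int_{\Sigma'\cap\{r/4\le|x|\le r/2\}}|u|.$$
Summing over $r=2^{-n}r_0$ gives, with $C$ independent of small $r_0$,
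$$J\le C\int_{\Sigma'\cap B_{r_0/2}}|u|\,|x|^{-23/4}.\tag{16}$$

**Step 4: a vector field.** On $\{x_1>0\}$, define
$$X^0=r^{-19/4}e^{3i\theta/2}\cos^{25/2}(\theta/2).$$
We have $r\partial_rX^0=-\frac{19}4X^0$ and $\partial_\theta X^0=\big(\frac{3i}2-\frac{25}4\tan\frac\theta2\big)X^0$. Therefore
$$-\operatorname{div}X^0=\frac{|X^0|}{r}\cdot\frac{13\cos^2\frac\theta2+25\sin^2\frac\theta2}{4\cos\frac\theta2},\qquad |X^0_{\bar z}|=\frac{|X^0|}{r}\cdot\frac{25}{8\cos\frac\theta2}.$$
So $|X^0_{\bar z}|\le-\frac{25}{26}\operatorname{div}X^0$.

Choose smooth cutoffs as follows. Let $\chi(\theta)$ be nonincreasing in $|\theta|$, equal to $1$ on $\Sigma'$, and supported in $\Sigma$. Let $\eta$ be nonincreasing, equal to $1$ on $[0,\frac12]$, and supported in $[0,1]$. Put $\varphi=\chi(\theta)\eta(r/r_0)$.

The direction of $X^0$ is $\cos\frac\theta2\,e_r+\sin\frac\theta2\,e_\theta$. Both $\cos\frac\pi4$ and $\sin\frac\pi5$ exceed $\frac{13}{25}$, so
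$$-X^0\cdot\nabla\varphi\ge\tfrac{13}{25}|X^0||\nabla\varphi|=\tfrac{26}{25}|X^0\varphi_{\bar z}|.$$
Thus $X=\varphi X^0$ and $\zeta=-\operatorname{div}X$ satisfy $|X_{\bar z}|\le\frac{25}{26}\zeta$; in particular $\zeta\ge0$. Also, uniformly in $r_0$,
$$\zeta\ge C^{-1}|x|^{-23/4}\ \text{ on }\Sigma'\cap B_{r_0/2},\qquad |\Delta\zeta|\le C|x|^{-31/4}.$$

We may use $X$ in (2) and $\zeta$ in (3). Indeed, by (15) and Step 3, cutting them off at radius $\epsilon$ produces errors $O(\epsilon^{29/5-23/4})$, which tend to zero. Hence
$$\int F\zeta\le\int|\nabla u|^2|X_{\bar z}|\le\frac{25}{26}\int|\nabla u|^2\zeta=\frac{25}{26}\Big(\int F\zeta+\frac12\int u^2\Delta\zeta\Big).$$
So $\int F\zeta\le\frac{25}2\int u^2|\Delta\zeta|$. Together with (16), this gives
$$J\le C\int F\zeta\le CJ\sup_{\Sigma\cap B_{r_0}}\frac{|u(x)|}{|x|^2}.$$
The supremum tends to $0$ as $r_0\to0$. Since $0<J<\infty$, this is a contradiction. ∎

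## 6. Proofs of the main results

**Proof of Theorem 3.** If $c$ is unbounded, apply Proposition 5. Otherwise, by Lemma 6 and Section 5, the blow-ups are all fans or all polynomials with Laplacian $b$. In the first case apply Proposition 7. In the second, $W(0+)=\pi b^2/8$, and $1_{D/r}=b-\Delta u_r\to0$ in distributions. So the origin is a thin point.

To construct a cusp we use the classical Schwarz function (see [Sa]). Let
$$U=\frac a2\big(\operatorname{Re}z^3-x_2^2\big),\qquad D=\{U>0\}=\{x_2^2(1+3x_1)<x_1^3\}$$
near $0$. The cusp $\partial D$ is parametrised, for real $\tau$, by
$$Z(\tau)=\tau^2+i\tau^3(1+3\tau^2)^{-1/2}.$$
Since $\sqrt Z=\tau+\frac i2\tau^2+O(\tau^3)$, the map $Z$ takes an upper half-neighbourhood of $0$ conformally onto the complement of $\overline D$ near $0$. On that complement, define
$$V(Z(\tau))=\frac14|Z(\tau)|^2-\frac12\operatorname{Re}\int_0^\tau\overline{Z(\bar\sigma)}\,Z'(\sigma)\,d\sigma.$$
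Then $\Delta V=1$ and $4V_z=\overline{Z(\tau)}-\overline{Z(\bar\tau)}$. Hence $\nabla V$ and $V$ vanish on $\partial D$. Extend $V$ by zero to $\overline D$. Then $u=U+V$ is $C^1$, equals $U$ on $\overline D$, and satisfies $\Delta u=b-1_D$. So $(u,D)$ is a solution with a cusp. ∎

**Proof of Theorem 1.** Let $x_0\in S$. Put $u(x)=\psi(x_0+x)-\psi(x_0)$, and translate $D$ accordingly. By the maximum principle, $u>0$ in $D$. So $(u,D)$ is a solution in the whole plane, and (4) holds for all $r>0$.

Since $D$ is bounded, $u_r\to q=\frac b4|x|^2$ in $C^1(\overline B_1)$ as $r\to\infty$, and $1_{D/r}\to0$ a.e. Therefore
$$W(\infty)=\int_{B_1}q\,\Delta q=\frac{\pi b^2}8.$$

Suppose the origin is a thin point. Then $W(0+)=W(\infty)$, so by (4) the function $u$ is homogeneous of degree two. Hence $1_D=b-\Delta u$ is invariant under dilations. This is impossible for a nonempty bounded open set.

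By Theorem 3, every point of $S$ is therefore isolated and of type (a) or (b). Since $S$ is compact, it is finite. Removing small disks around its points from $\partial D$ leaves a compact analytic one-dimensional manifold with boundary. This gives finitely many curves, each of finite length.

Finally, a bounded simply connected domain has connected boundary. So Lemma 4 shows that the theorem applies to every simply connected V-state. ∎

**Proof of Corollary 2.** A Jordan curve cannot contain four arcs that meet only at a common endpoint. So $k=1$ at every point of $S$. A side that is $C^{1,\gamma}$ up to the corner would satisfy $\theta_1^\pm(r)=\pm\frac\pi4+O(r^\gamma)$, which forces $\mu_1=0$. ∎

### Two further consequences

The first concerns limiting V-states, such as those conjectured in [HMW].

**Corollary 10.** *Let $D_n$ be simply connected V-states contained in a fixed disk, with $\Omega_n\to\Omega\in(0,\frac12)$. Suppose that $1_{D_n}\to1_E$ in $L^1$, where $|E|>0$. Then $E$ agrees a.e. with an open set to which Theorem 1 applies. In particular, the limit has no cusps.*

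*Proof.* Along a subsequence, $\psi_n-\psi_n|_{\partial D_n}$ converges locally uniformly to a function $u$ that differs from the stream function of $E$ by a constant. As in (1), $|\{u=0\}|=0$.

For large $n$, a closed disk in $\{u\ne0\}$ is either contained in $D_n$ or disjoint from it, and it is disjoint if $u<0$ there. So $E$ is a.e. a union of components of $\{u>0\}$. The function $u$ vanishes on the boundary of this union. ∎

**Corollary 11.** *Let $D$ be a connected V-state bounded by disjoint Jordan curves $\Gamma_0,\dots,\Gamma_n$. Let $\Gamma_0$ be the outer curve, let $U_j$ be the hole inside $\Gamma_j$ for $j\ge1$, and write $\psi=c_j$ on $\Gamma_j$.*

1. *If $c_j\ge c_0$ for all $j$, then $\Gamma_0$ is analytic except at finitely many right-angle corners of $D$.*
2. *If $U_j$ has positive upper density at every point of $\Gamma_j$, then $\Gamma_j$ is analytic except at finitely many right-angle corners of $U_j$.*

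*Proof.* The curves are null sets, as in (1). For part 2, the pair $(c_j-\psi,U_j)$ is a solution near each point of $\Gamma_j$, with $a$ and $b$ exchanged. The density hypothesis excludes thin points, so Theorem 3 gives the claim.

For part 1, $u=\psi-c_0$ is positive in $D$, so it is a solution near each point of $\Gamma_0$. Centre the coordinates at a stagnation point on $\Gamma_0$. In the definitions of $T$ and $W$, replace $F$ by
$$\widetilde F=F+\sum_{j\ge1}(c_j-c_0)1_{\overline{U_j}}.$$
This function is locally Lipschitz in the plane, with gradient $-f\nabla u$, so $T$ is divergence free. The values $W(0+)$ and $W(\infty)$ are unchanged. The formula for $W'$ in (4) acquires the extra term
$$4r^{-5}\sum_{j\ge1}(c_j-c_0)\,|U_j\cap B_r|\ge0.$$
Thin points are now excluded as in the proof of Theorem 1. ∎

Theorem 1 does need some hypothesis on the boundary values of $\psi$. For the annulus $\{\sigma<|x|<1\}$ with $\Omega=(1-\sigma^2)/2$, the whole outer circle lies in $S$.
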